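\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Di}{\lozenge}
\newcommand{\Sw}{{\bigcirc}}
\newcommand{\Kf}{\mathrm{K4}}
\newcommand{\Sf}{\mathrm{S4}}
\newcommand{\Sv}{\mathrm{S5}}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\Max}{\mathbf{max}}
\newcommand{\bh}{\mathbf{bh}}
\newcommand{\sym}{\mathbf{sym}}
\newcommand{\str}{\mathbf{str}}
\newcommand{\cl}{\mathbf{cl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\step}[1]{\smallskip\noindent\textsc{#1.}}

\title{On the finite model property of two-dimensional\\ cylindric algebras and products of finite height}
\author{Claude}
\date{Autonomous unpublished manuscript}

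\begin{document}
\maketitle

\begin{abstract}
We prove that every variety of two-dimensional cylindric algebras is generated by its finite members, and that every normal extension of a product of two transitive modal logics of finite height has the finite model property. Both facts follow from one theorem: a formula refuted in one of the corresponding algebras is refuted in a finite subalgebra of computably bounded size. As an application, we give finite axiomatizations of the products $\Kf[h]\times\Kf[l]$ and $\Sf[h]\times\Sf[l]$. We also show that the theorem fails if products are replaced with commutators.
\end{abstract}

\section{Introduction}

A modal logic has the \emph{finite model property} (fmp), if it is the logic of a class of finite frames; equivalently, if the variety of its algebras is generated by its finite members. By Segerberg's theorem \cite{Seg71}, all extensions of $\Kf[h]$, the logic of transitive frames of height at most $h$, are locally tabular and so have the fmp.

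In dimension two, such a result is known for $\Sv\times\Sv$. This logic has the fmp \cite{Seg73}, and N.~Bezhanishvili showed that its proper extensions are locally tabular \cite{Bez02}. So every variety of diagonal-free two-dimensional cylindric algebras is generated by its finite members. With the diagonal, the argument breaks down: the variety $\mathrm{CA}_2$ of two-dimensional cylindric algebras has continuum many subvarieties, and a proper subvariety need not be locally finite \cite{Bez04}. Whether all these varieties are generated by their finite members was left open in \cite{Bez04,Bez06}.

The same obstacle appears in products. The logics $\Kf\times\Kf$ and $\Sf\times\Sf$ lack the fmp \cite{GKWZ05}. For factors of finite height, Shapirovsky and Sliusarev showed that the product is locally tabular exactly when one factor has clusters of bounded size \cite{SS24}. Locally tabular extensions of $\Sf[h]\times\Sf[l]$ were characterized in \cite{SS25}, following partial results in \cite{SS24,Mea24}. These criteria give the fmp for many logics, but say nothing when both factors have arbitrarily large clusters.

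Our main result, Theorem \ref{thm:main}, does not need local tabularity. It has the following consequences.
\begin{enumerate}
\item Every variety of two-dimensional cylindric algebras is generated by its finite members. The same holds for two-dimensional polyadic equality algebras.
\item Every normal extension of $\Kf[h]\times\Kf[l]$ has the fmp, with or without the diagonal constant.
\item The logics $\Kf[h]\times\Kf[l]$ and $\Sf[h]\times\Sf[l]$ are finitely axiomatizable, and all their finitely axiomatizable extensions are decidable.
\end{enumerate}

The proof is built on the key idea of \cite{SS25}. A finite upper part of a finitely generated canonical frame is definable by Jankov--Fine formulas (see also \cite{Sha21}). Hence a cluster immediately below this part is definable in the subframe it generates, and the \emph{presymmetry axioms} force it to be an $\Sv\times\Sv$-frame. In \cite{SS25}, an infinite cluster of this kind witnesses the failure of local tabularity. We instead change the valuation on the cluster so that it generates a finite algebra there. The change cannot be detected from below, and it enlarges the finite definable part. By compactness, all clusters of a given depth can be treated at once, so the process ends after finitely many rounds.

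Section \ref{sec:rect} describes the change on one cluster, and Section \ref{sec:main} contains the main theorem. In Section \ref{sec:ax}, we axiomatize the products and give a counterexample for commutators.

\section{Preliminaries}

\subsection{Logics and general frames}

We follow \cite{CZ,BDV} for basic notions. All logics are normal. Our languages have two modalities $\Di_1,\Di_2$, and may also have a constant $\delta$ (the \emph{diagonal}), a third modality $\Sw$ (the \emph{swap}), or both. They are interpreted by relations $R_1,R_2$, an admissible set $D$, and a relation $s$. If there is no $\delta$, we put $D=\varnothing$. If there is no $\Sw$, all clauses about $s$ are to be omitted.

We write $R^+$ for the reflexive closure of $R$, and $x(R\circ R')z$ if $xRyR'z$ for some $y$. Put
\[
\Di_i^+\varphi=\varphi\vee\Di_i\varphi,\qquad \Di^*\varphi=\Di_1^+\Di_2^+\varphi,\qquad S=R_1^+\circ R_2^+ .
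\]

Every modal algebra is isomorphic to the algebra of admissible sets of a \emph{descriptive} frame. Such a frame is a Stone space whose admissible sets are the clopen sets. Its relations, and their reflexive closures and compositions, are closed and \emph{tight}: if $xRy$ fails, then $y$ belongs to an admissible set disjoint from $R(x)$. A Sahlqvist formula valid in a descriptive frame is valid in the underlying Kripke frame. Valuations on general frames are always admissible, and are defined on finitely many variables.

An \emph{upset} is a set closed under $R_1$, $R_2$, and $s$. The next notion is from \cite{ShSh16}.

\begin{definition}
Let $\theta$ be a valuation on a general frame, and $U$ an upset. A finite partition of $U$ into traces of admissible sets is \emph{tuned for $\theta$}, if any two points of the same block agree on $D$ and on the variables, and, for each of $R_1,R_2,s$, their sets of successors meet the same blocks. If no valuation is mentioned, the condition on variables is dropped.
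\end{definition}

For a tuned partition, the quotient map is a p-morphism of models. If $U$ is the whole frame, then the unions of blocks form a finite subalgebra containing the values of the variables.

\begin{lemma}\label{lem:union}
If each of several upsets has a partition tuned for $\theta$ with at most $m$ blocks, then their union has a partition tuned for $\theta$ whose size is bounded by a computable function of $m$ and the number of variables.
\end{lemma}
\begin{proof}
Each point of the union has the same modal theory as a point of a model of size at most $m$. This bounds the number of theories. Since there are finitely many, each is distinguished from the others by one formula. Hence the partition by theories is tuned.
\end{proof}

\subsection{Height and products}

The \emph{clusters} of a preorder $\le$ are the classes of ${\le}\cap{\ge}$. The \emph{depth} of a point is the supremum of the sizes of finite chains of clusters starting at its cluster, and the \emph{height} is the supremum of the depths. For a transitive $R$, these notions refer to $R^+$. Let
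\[
\bh_0=\bot,\qquad \bh_{n+1}=p_{n+1}\to\Box(\Di p_{n+1}\vee\bh_n).
\]
A preordered Kripke or descriptive frame validates $\bh_n$ iff its height is at most $n$ \cite{Seg71,CZ}. We write $\bh_n(\Di^+)$ and $\bh_n(\Di^*)$ for the results of replacing $\Di$ with these compound modalities. For $h\geq 1$, put $\Kf[h]=\Kf+\bh_h(\Di^+)$ and $\Sf[h]=\Kf[h]+p\to\Di p$. So $\Sf[1]=\Sv$.

\begin{lemma}\label{lem:closed}
In a preordered descriptive frame $(X,\le)$, the points of depth at most $n$ form a closed set.
\end{lemma}
\begin{proof}
Let $x_0\le\dots\le x_n$ lie in distinct clusters. By tightness, for $0<k\le n$ there is an admissible upward closed $Y_k$ containing $x_k$ but not $x_{k-1}$. Put $Y_0=X$, $O_n=Y_n$, and $O_k=(Y_k\setminus Y_{k+1})\cap\Di O_{k+1}$ for $k<n$. Then $O_0$ is an admissible neighborhood of $x_0$, and all its points have depth greater than $n$.
\end{proof}

The \emph{product} of Kripke frames $(X_1,Q_1)$ and $(X_2,Q_2)$ is the frame on $X_1\times X_2$ in which $R_i$ acts as $Q_i$ on the $i$-th coordinate and fixes the other one. The logic $L_1\times L_2$ is the logic of all products of an $L_1$-frame and an $L_2$-frame. It contains the \emph{commutator} $[L_1,L_2]$, which is axiomatized by $L_1$ for $\Di_1$, $L_2$ for $\Di_2$, and the formulas
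\[
\Di_1\Di_2p\leftrightarrow\Di_2\Di_1p,\qquad \Di_1\Box_2p\to\Box_2\Di_1p .
\]
They express commutativity $R_1\circ R_2=R_2\circ R_1$ and the \emph{Church--Rosser property}: if $xR_1y$ and $xR_2z$, then $yR_2w$ and $zR_1w$ for some $w$. See \cite{GS98,GKWZ03}.

\subsection{Presymmetric logics}

For a formula $\psi$ and $i=1,2$, put
\[
\Max(\psi)=q\to\Di^*\bigl(q\wedge\Box^*(q\to\psi)\bigr),\qquad
\sym_i=p\to\Box_i(q\to\Di_ip).
\]
The formulas $\Max(\sym_i)$ are slightly weakened forms of the presymmetry axioms of \cite{SS25}.

\begin{definition}
The logic $\PS[h]$ is given by the axioms
\[
\Di_i\Di_ip\to\Di_ip,\qquad \Di_2\Di_1p\to\Di_1\Di_2p,\qquad \Max(\sym_i),\qquad \bh_h(\Di^*)
\]
for $i=1,2$, together with those of the following formulas that belong to the language:
\begin{gather*}
\Di_i^+(\delta\wedge p)\to\Box_i^+(\delta\to p),\qquad \delta\to(p\leftrightarrow\Sw p),\\
\Sw\neg p\leftrightarrow\neg\Sw p,\qquad \Sw\Sw p\leftrightarrow p,\qquad \Sw\Di_1p\leftrightarrow\Di_2\Sw p .
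\end{gather*}
\end{definition}

Apart from $\Max(\sym_i)$ and $\bh_h(\Di^*)$, these axioms are equivalent to Sahlqvist formulas. So every descriptive $\PS[h]$-frame satisfies:
\begin{enumerate}
\item[(F1)] $R_1$ and $R_2$ are transitive, and $R_2\circ R_1\subseteq R_1\circ R_2$;
\item[(F2)] each set $R_i^+(x)$ contains at most one point of $D$;
\item[(F3)] $s$ is an involution fixing every point of $D$, and $xR_1y$ iff $s(x)R_2s(y)$.
\end{enumerate}
By (F1), $S$ is the reflexive transitive closure of $R_1\cup R_2$. Clusters, depth, and height in such a frame refer to $S$, and the height is at most $h$. By (F3), $s$ is an automorphism of $S$. Let $\Di^\circ\varphi$ be $\Di^*\varphi\vee\Sw\Di^*\varphi$ (or $\Di^*\varphi$, if there is no swap). Then for an admissible $Y$, the admissible set $\Box^\circ Y$ is the largest upset contained in $Y$.

\begin{lemma}\label{lem:max}
Let $\theta$ be a valuation on a frame of finite height satisfying \textup{(F1)}.
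\begin{enumerate}
\item[(a)] Suppose that $\psi$ is true at each point of $\theta(q)$ whose cluster is maximal among the clusters meeting $\theta(q)$. Then $\Max(\psi)$ is true everywhere.
\item[(b)] If $C$ is a cluster, $\theta(q)\cap S[C]=C$, and $\Max(\psi)$ is true on $C$, then $\psi$ is true on $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Every point of $\theta(q)$ sees a point $c\in\theta(q)$ in such a maximal cluster, and $S(c)\cap\theta(q)$ is contained in this cluster. (b) A witness $c$ for the outer $\Di^*$ belongs to $C$, and so $C\subseteq S(c)\cap\theta(q)$.
\end{proof}

\begin{proposition}\label{prop:prod}
Let $F_1,F_2$ be transitive frames of heights at most $h,l$. Then $F_1\times F_2$ validates $\PS[h+l-1]$. Here $D$ may be any partial bijection between the factors. In the language with the swap, we assume that $F_1=F_2$, $s(u,v)=(v,u)$, and $D$ consists of pairs $(u,u)$.
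\end{proposition}
\begin{proof}
The clusters of the product are the products of clusters. So the height is at most $h+l-1$, and both relations are symmetric on each cluster. Now $\Max(\sym_i)$ is valid by Lemma \ref{lem:max}(a). The other axioms express (F1)--(F3), which clearly hold.
\end{proof}

\section{Labellings of generalized rectangles}\label{sec:rect}

\begin{definition}
A \emph{generalized rectangle} is a general frame $(C,E_1,E_2,D,s)$ satisfying (F2) and (F3), in which $E_1,E_2$ are tight equivalence relations and every $E_1$-class meets every $E_2$-class. We call $E_1$-classes \emph{rows}, $E_2$-classes \emph{columns}, and both \emph{lines}. As usual, $s$ may be absent.

Let $T$ be a finite set with a subset $T_D$ and, if $s$ is present, an involution $t\mapsto\bar t$. A \emph{labelling} is a map $\ell:C\to T$ with admissible fibers such that $\ell^{-1}[T_D]=D$ and $\ell(s(x))=\overline{\ell(x)}$ for all $x$.
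\end{definition}

The fibers of a labelling can generate an infinite algebra. We show that this can always be avoided. The use of kings and of a cyclic arrangement of witnesses comes from proofs of the finite model property of two-variable first-order logic \cite{Mor75,GKV97}. Those proofs build a new structure. Here we must keep the given frame and use only its admissible sets, because a new structure need not belong to the variety under consideration.

\begin{theorem}\label{thm:rect}
There is a computable function $b$ with the following property. For every labelling $\ell:C\to T$ of a generalized rectangle, there is a labelling $\ell':C\to T$ such that:
\begin{enumerate}
\item[(a)] $\ell'[Y]=\ell[Y]$ for every line $Y$;
\item[(b)] $C$ has a tuned partition with at most $b(|T|)$ blocks, on each of which $\ell'$ is constant.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\tau=|T|$ and $N=2\tau+1$.

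\step{Indices}
Take the disjoint union of the set of rows and the set of columns. If $s$ is absent, identify the row and the column through each point of $D$; by (F2), this is a partial matching. If $s$ is present, identify each row $Y$ with the column $s[Y]$. Let $I$ be the resulting set of \emph{indices}, and let $\pi_1(x),\pi_2(x)\in I$ be the indices of the row and the column through $x$. For $J,K\subseteq I$, put
\[
[J,K]=\pi_1^{-1}[J]\cap\pi_2^{-1}[K];
\]
we omit braces around singletons. Then $[i,j]\neq\varnothing$ for all $i\in\pi_1[C]$ and $j\in\pi_2[C]$. Also, $\pi_1(x)=\pi_2(x)$ for $x\in D$, and $s$ maps $[i,j]$ onto $[j,i]$.

Call $J\subseteq I$ \emph{admissible}, if $\pi_1^{-1}[J]$ and $\pi_2^{-1}[J]$ are. Such sets form a Boolean algebra. If $Y\subseteq C$ is admissible, then so is $\pi_1[Y]$: its $\pi_1$-preimage is $E_1[Y]$, and its $\pi_2$-preimage is $E_2[D\cap E_1[Y]]$ without the swap, and $s[E_1[Y]]$ with it. Likewise, $\pi_2[Y]$ is admissible.

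Admissible sets separate indices. For two indices of rows, or two indices of columns, this follows from tightness; any other pair is separated by $\pi_1[C]$. Consequently, the singletons contained in a finite admissible set are admissible. Also, an admissible set with at least $N$ elements has a map onto $\Z_N$ with admissible fibers.

\step{A partition of the indices}
The \emph{type} of $i\in I$ is the pair $(\ell[\pi_1^{-1}(i)],\ell[\pi_2^{-1}(i)])$. The indices of a given type form an admissible set, a \emph{type class}. A type class is \emph{large}, if it has at least $N$ elements. The elements of the other type classes are \emph{kings}; there are at most $\kappa=N4^\tau$ of them. The \emph{profile} of $i$ consists of its type and, for each king $k$, the sets of labels occurring in $[i,k]$ and in $[k,i]$. The indices of a given profile also form an admissible set.

Choose $\rho:I\to\Z_N$ with admissible fibers that maps each large class onto $\Z_N$. Partition $I$ by the profile and the value of $\rho$, and then split every piece with fewer than $N$ elements into singletons. Call the resulting sets \emph{parts}. They are admissible, and there are at most $N^2\,4^{\tau(\kappa+1)}$ of them. Every king forms a singleton part. For each part $J$ that is not a singleton, choose a surjection $\rho_J:J\to\Z_N$ with admissible fibers.

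\step{The new labelling}
Consider large classes $A,B$ with $[A,B]\neq\varnothing$. Then $[i,j]\ne\varnothing$ for all $i\in A$ and $j\in B$. Let $\Lambda_{AB}$ be the set of labels occurring in $[A,B]\setminus D$. It is non-empty, since we can take $i\neq j$. Choose a map
\[
\lambda_{AB}:\Z_N\setminus\{0\}\to\Lambda_{AB}
\]
that sends $\{1,\dots,\tau\}$ onto $\Lambda_{AB}$. For distinct parts $J\subseteq A$ and $K\subseteq B$, choose $\mu_{JK}\in\Lambda_{AB}$. If $s$ is present, we require in addition that
\begin{equation}\label{eq:swap}
\lambda_{BA}(-d)=\overline{\lambda_{AB}(d)},\qquad \mu_{KJ}=\overline{\mu_{JK}}.
\end{equation}
This is possible, since the involution maps $\Lambda_{AB}$ onto $\Lambda_{BA}$. Indeed, we can choose all the values at $1,\dots,\tau$ and one of $\mu_{JK},\mu_{KJ}$ first, and define the rest by \eqref{eq:swap}.

Let $x\in[i,j]$. If $i$ or $j$ is a king, put $\ell'(x)=\ell(x)$. Otherwise, let $i\in J\subseteq A$ and $j\in K\subseteq B$, where $J,K$ are parts and $A,B$ are large classes, and put
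\[
\ell'(x)=
\begin{cases}
\lambda_{AB}(\rho(j)-\rho(i)), & \text{if } \rho(i)\neq\rho(j);\\
\mu_{JK}, & \text{if } \rho(i)=\rho(j) \text{ and } J\neq K;\\
\lambda_{AA}(\rho_J(j)-\rho_J(i)), & \text{if } J=K,\ |J|>1, \text{ and } \rho_J(i)\neq\rho_J(j);\\
\ell(x), & \text{otherwise.}
\end{cases}
\]
The fibers of $\ell'$ are admissible. No label is changed on $D$, and no new label belongs to $T_D$. Together with \eqref{eq:swap}, this shows that $\ell'$ is a labelling.

\step{Proof of (a)}
We consider rows; columns are treated in the same way. Nothing changes on the row of a king. Let $Y$ be a row whose index $i$ belongs to a large class $A$. Each label in $\Lambda_{AB}$ occurs under $\ell$ on some row with index in $A$, and hence on $Y$. So $\ell'[Y]\subseteq\ell[Y]$.

Conversely, let $x\in Y$. If $x\in D$ or $\pi_2(x)$ is a king, then $\ell(x)=\ell'(x)$. Otherwise, $\ell(x)=\lambda_{AB}(d)$ for some $d\neq0$, where $B$ is the class of $\pi_2(x)$. Take $j\in B$ with $\rho(j)=\rho(i)+d$. Then $\ell'$ has the value $\ell(x)$ on the non-empty set $[i,j]\subseteq Y$.

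\step{Proof of (b)}
Partition $C$ into the non-empty sets
\[
P=[J,K]\cap(\ell')^{-1}(t),\qquad\text{where $J,K$ are parts and } t\in T .
\]
Their number is bounded by a computable function of $\tau$. We claim that $\pi_1[P]=J$. This is trivial if $J$ is a singleton. Otherwise, $J$ is contained in a large class $A$, and there are four cases.
\begin{itemize}
\item $K=\{k\}$ for a king $k$. Then $\ell'=\ell$ on $[J,k]$, and all indices in $J$ have the same profile.
\item $K\neq J$ and $K$ contains no king. Then $\ell'$ is constant on $[J,K]$, so $P=[J,K]$.
\item $K=J$ and $t\in T_D$. All indices in $J$ have the same type. So for every $i\in J$, the row with index $i$ has a point of $D$ labelled $t$. This point lies in $[i,i]$.
\item $K=J$ and $t\notin T_D$. Then $t\in\Lambda_{AA}$, so $t=\lambda_{AA}(d)$ for some $d\ne0$. For every $i\in J$ there is $j\in J$ with $\rho_J(j)=\rho_J(i)+d$, and $[i,j]\subseteq P$.
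\end{itemize}
This proves the claim. In the same way, $\pi_2[P]=K$. Hence $E_1[P]=\pi_1^{-1}[J]$ and $E_2[P]=\pi_2^{-1}[K]$ are unions of blocks. The set $D$ is a union of blocks too, and $s$ permutes the blocks. So the partition is tuned.
\end{proof}

\section{The finite model property above presymmetric logics}\label{sec:main}

\subsection{Clusters below an admissible upset}

Fix a descriptive $\PS[h]$-frame $G$ with domain $X$. Let $U$ be an admissible upset. We say that a cluster $C$ \emph{borders} $U$, if $S[C]\setminus U=C$. The first part of the next proof is the argument of \cite[Section 4]{SS25}.

\begin{proposition}\label{prop:border}
Let $C$ border an admissible upset $U$, and let $E_i$ be the restriction of $R_i^+$ to $C$.
\begin{enumerate}
\item[(a)] With the traces of admissible sets, $(C,E_1,E_2,D\cap C)$ is a generalized rectangle. If $s[C]=C$, it remains one when $s$ is added.
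\item[(b)] The restriction of $R_i$ to $C$ is either $E_i$ or empty.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $x,y\in C$ and $xR_iy$. Evaluate $q$ as $X\setminus U$, and $p$ as any admissible set containing $x$. By Lemma \ref{lem:max}(b), $\sym_i$ is true at $x$, so $\Di_ip$ is true at $y$. By tightness, $yR_ix$. Thus $R_i$ is symmetric on $C$, and $E_i$ is an equivalence.

For $x,y\in C$ we have $xR_1^+zR_2^+y$ for some $z$, and $z$ must belong to $C$. So every row meets every column. For an admissible $Y$, we have $E_i[Y\cap C]=C\cap\Di_i^+(Y\setminus U)$, so we obtain a general frame. Tightness, (F2), and (F3) are inherited from $G$.

(b) Since $R_i$ is symmetric and transitive on $C$, both ends of an $R_i$-edge in $C$ are $R_i$-reflexive. We show that if some $x\in C$ is $R_i$-reflexive, then so is every $y\in C$.

For $i=1$, take $z$ with $xE_1zE_2y$. Then $zR_1z$. If $y\ne z$, then $yR_2zR_1z$, and (F1) gives $yR_1wR_2z$ for some $w$, which lies in $C$. For $i=2$, take $z$ with $xE_2zE_1y$. If $y\neq z$, then $zR_2zR_1y$, and (F1) gives $zR_1wR_2y$ with $w\in C$. In both cases $y$ is $R_i$-reflexive.
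\end{proof}

By (F3), every formula is equivalent to one in which $\Sw$ is applied only to variables. For such a formula $\psi$, let $\bar\psi$ be obtained by interchanging $\Di_1$ with $\Di_2$, and each variable $p$ with $\Sw p$. Then $\bar\psi$ is equivalent to $\Sw\psi$. Fix a finite set $\Sigma$ of such formulas that is closed under subformulas. We assume that $\Sigma$ contains $\delta$ if the diagonal is present, and is closed under $\psi\mapsto\bar\psi$ if the swap is. We consider valuations of the variables in $\Sigma$.

\begin{definition}
Two valuations are \emph{similar at} a point, if they give the same truth value at this point to each formula $\Di_i^+\psi$, where $\psi\in\Sigma$ and $i=1,2$.
\end{definition}

\begin{lemma}\label{lem:below}
If two valuations are similar on an upset $W$ and coincide outside $W$, then they are similar everywhere.
\end{lemma}
\begin{proof}
Suppose that the valuations agree on the truth of $\psi\in\Sigma$ outside $W$. Then they also agree on $\Di_i\psi$ outside $W$. Indeed, let $x\notin W$, let $xR_iy$, and let $\psi$ be true at $y$ under one valuation. Whether or not $y\in W$, the formula $\Di_i^+\psi$ is true at $y$ under the other one. By transitivity, $\Di_i\psi$ is then true at $x$.

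The complement of $W$ is closed under $s$. So by induction the valuations agree outside $W$ on every $\psi\in\Sigma$, and therefore on every $\Di_i^+\psi$ with $\psi\in\Sigma$.
\end{proof}

\begin{proposition}\label{prop:step}
Let $U$ be an admissible upset with a partition $\mathcal U$ tuned for $\theta$, and let $C$ border $U$. Then there are an admissible upset $V\supseteq U\cup C$ and a valuation $\eta$ such that:
\begin{enumerate}
\item[(a)] $\eta$ coincides with $\theta$ on $U$, and is similar to $\theta$ on $V$;
\item[(b)] $V$ has a partition tuned for $\eta$, whose size is bounded by a computable function of $|\Sigma|$ and $|\mathcal U|$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $C'=C\cup s[C]$ (or $C'=C$, if there is no swap). The cluster $s[C]$ also borders $U$, so $H=U\cup C'$ is an upset. We first obtain (a) and (b) with $H$ in place of $V$.

Let $T=\mathcal P(\Sigma)\times\mathcal P(\mathcal U)\times\mathcal P(\mathcal U)$. For $x\in C'$, put $\ell(x)=(\Gamma,M_1,M_2)$, where $\Gamma$ is the set of formulas in $\Sigma$ true at $x$ under $\theta$, and $M_i$ is the set of blocks of $\mathcal U$ that meet $R_i(x)$. We write $\psi\in\ell(x)$ for $\psi\in\Gamma$. Let $T_D$ consist of the triples with $\delta\in\Gamma$. The swap permutes the blocks of $\mathcal U$, and we define the involution by
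\[
(\Gamma,M_1,M_2)\mapsto(\{\bar\psi\mid\psi\in\Gamma\},\,s[M_2],\,s[M_1]).
\]

By Proposition \ref{prop:border}, Theorem \ref{thm:rect} applies to $C$. If $s[C]=C$, we apply it with the swap. Otherwise we apply it without the swap; if $s$ is present, we then put $\ell'(s(x))=\overline{\ell'(x)}$ for $x\in C$, and carry the partition over to $s[C]$ by $s$. In each case we get a map $\ell':C'\to T$ that respects $D$ and $s$ and takes the same set of values as $\ell$ on each line of $C'$. We also get a partition $\mathcal C$ of $C'$ that is tuned with respect to the lines, $D$, and $s$, with $\ell'$ constant on its blocks.

The set $U$ and the one or two clusters in $C'$ are closed and pairwise disjoint, so they are separated by admissible sets. Hence there is a valuation $\eta$ that coincides with $\theta$ on $U$ and satisfies $\eta(p)\cap C'=\{x\mid p\in\ell'(x)\}$. We claim that
\begin{equation}\label{eq:truth}
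\psi \text{ is true at $x$ under $\eta$}\quad\text{iff}\quad\psi\in\ell'(x)\qquad(x\in C',\ \psi\in\Sigma).
\end{equation}
We use induction on $\psi$. The cases of $p$, $\Sw p$, and $\delta$ hold by construction. The Boolean cases hold because every value of $\ell'$ is a value of $\ell$.

Consider $\Di_i\psi$. Let $Y$ be the $E_i$-class of $x$, and take $x'\in Y$ with $\ell(x')=\ell'(x)$. By transitivity, $R_i(x)=R_i(x')$. This set is the union of a subset of $U$ with either $Y$ or $\varnothing$. The two models coincide on the upset $U$. By the induction hypothesis and the equality $\ell'[Y]=\ell[Y]$, the formula $\psi$ is true somewhere in $Y$ under $\eta$ iff it is so under $\theta$. Hence $\Di_i\psi$ is true at $x$ under $\eta$ iff it is true at $x'$ under $\theta$, that is, iff $\Di_i\psi\in\ell'(x)$. This proves \eqref{eq:truth}.

The set $R_i^+(x)$ is the union of $Y$ and a subset of $U$. So the same argument shows that $\eta$ and $\theta$ are similar on $H$. Furthermore, since $R_i(x)=R_i(x')$, the component $M_i$ of $\ell'(x)$ is still the set of blocks of $\mathcal U$ that meet $R_i(x)$. Together with Proposition \ref{prop:border}(b), this shows that $\mathcal U\cup\mathcal C$ is a partition of $H$ tuned for $\eta$. It has at most $|\mathcal U|+2b(|T|)$ blocks.

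The upset $H$ need not be admissible, so we enlarge it by a Jankov--Fine argument. Extend the blocks $P$ of $H$ to admissible sets $\hat P$ that partition $X$. Call a point $x\in\hat P$ \emph{regular}, if:
\begin{itemize}
\item $x$ agrees with the points of $P$ on $D$ and, under $\eta$, on the variables;
\item for each of $R_1,R_2,s$, the successors of $x$ meet the same sets $\hat Q$ as those of the points of $P$;
\item $\eta$ and $\theta$ are similar at $x$.
\end{itemize}
The regular points form an admissible set $O\supseteq H$. Put $V=\Box^\circ O$. This admissible upset contains $H$, and the sets $\hat P\cap V$ form a partition tuned for $\eta$.
\end{proof}

\subsection{Finite subalgebras}

\begin{theorem}\label{thm:main}
From $h$ and a formula $\varphi$ one can compute a number $n$ such that every $\PS[h]$-algebra refuting $\varphi$ has a subalgebra of size at most $n$ refuting $\varphi$. Consequently, every normal extension of $\PS[h]$ has the finite model property.
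\end{theorem}
\begin{proof}
Let $G$ be the descriptive frame of the algebra, and let $\theta$ refute $\varphi$. We may assume that $\Sw$ is applied in $\varphi$ only to variables. Choose $\Sigma$ as above with $\neg\varphi\in\Sigma$. For $k\le h$, we construct an admissible upset $U_k$ and a valuation $\theta_k$ such that:
\begin{enumerate}
\item[(i)] $U_k$ contains all points of depth at most $k$;
\item[(ii)] $\theta_k$ is similar to $\theta$ everywhere;
\item[(iii)] $U_k$ has a partition tuned for $\theta_k$, of size bounded by a computable function of $k$ and $|\Sigma|$.
\end{enumerate}
Put $U_0=\varnothing$ and $\theta_0=\theta$. Assume that $U=U_k$ and $\theta_k$ are given. Let $Z$ be the set of points of depth at most $k+1$ outside $U$. It is closed by Lemma \ref{lem:closed}. By (i), the cluster of each $z\in Z$ borders $U$, so Proposition \ref{prop:step} applies to it and to $\theta_k$. By compactness, $Z$ is covered by finitely many of the resulting upsets, say $V_1,\dots,V_m$. Let $\eta_1,\dots,\eta_m$ be the corresponding valuations.

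These valuations can disagree where the upsets overlap. So we shrink the upsets, putting recursively
\[
W_j=V_j\setminus\Di^\circ\Bigl(\,\bigcup_{i<j}(W_i\setminus U)\Bigr).
\]
Each $W_j$ is an admissible upset containing $U$, and the sets $W_j\setminus U$ are pairwise disjoint.

They still cover $Z$. Indeed, let $z\in Z\cap V_j$ and $z\notin W_j$. Then some $y\in W_i\setminus U$ with $i<j$ belongs to $S(z)$ or to $S(s(z))$. The clusters of $z$ and $s(z)$ border $U$, so $y$ lies in one of them. Since $W_i$ is an upset, $z\in W_i$.

Put $U_{k+1}=U\cup W_1\cup\dots\cup W_m$. Let $\theta_{k+1}$ coincide with $\eta_j$ on $W_j$ for each $j$, and with $\theta_k$ elsewhere. This is a well-defined admissible valuation, since all $\eta_j$ coincide with $\theta_k$ on $U$. Clearly, (i) holds. Since each $W_j$ is an upset, $\theta_{k+1}$ and $\eta_j$ make the same formulas true at its points. So $\theta_{k+1}$ is similar to $\theta_k$ on $U_{k+1}$, and (ii) follows from Lemma \ref{lem:below}. The tuned partition of $V_j$ restricts to one of $W_j$. Hence (iii) follows from Lemma \ref{lem:union}, whose bound does not depend on the number of upsets.

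Finally, $U_h=X$. By (iii), $\theta_h$ takes its values in a finite subalgebra of computably bounded size. By (ii), $\Di_1^+\neg\varphi$ is true at some point under $\theta_h$. So this subalgebra refutes $\varphi$.
\end{proof}

\subsection{Corollaries}

For cylindric and polyadic equality algebras, see \cite{HMT}.

\begin{corollary}\label{cor:ca}
Every variety of two-dimensional cylindric algebras, and every variety of two-dimensional polyadic equality algebras, is generated by its finite members.
\end{corollary}
\begin{proof}
In a two-dimensional cylindric algebra, the cylindrifications are commuting $\Sv$-operators $\Di_1,\Di_2$. The only non-trivial diagonal element $\delta$ satisfies $\Di_i(\delta\wedge p)\wedge\Di_i(\delta\wedge\neg p)=\bot$. The formulas $\sym_i$ and $\bh_1(\Di^*)$ are valid, so this is a $\PS[1]$-algebra.

A two-dimensional polyadic equality algebra is term-equivalent to its cylindric reduct expanded with the substitution $\Sw$ that interchanges the two coordinates. This operation is a Boolean involution, conjugates $\Di_1$ with $\Di_2$, and satisfies $\delta\wedge\Sw p=\delta\wedge p$. So we again have a $\PS[1]$-algebra. Now apply Theorem \ref{thm:main}.
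\end{proof}

The \emph{Segerberg square} of a unimodal logic $L$ is the logic of the frames $F\times F$, where $F$ is an $L$-frame, with $D=\{(u,u)\mid u\in F\}$ and $s(u,v)=(v,u)$; see \cite{Seg73,She18}. From Proposition \ref{prop:prod} and Theorem \ref{thm:main}, we obtain a two-dimensional version of Segerberg's theorem.

\begin{corollary}\label{cor:prod}
Let $L_1\supseteq\Kf[h]$ and $L_2\supseteq\Kf[l]$. Then $L_1\times L_2$ and all its normal extensions have the fmp. The same holds for the product with the diagonal constant, and for the Segerberg square of $L_1$.
\end{corollary}

\begin{corollary}\label{cor:dec}
Let $L\supseteq\PS[h]$. If it is decidable whether a finite frame validates $L$, then $L$ is decidable. In particular, $L$ is decidable if it is finitely axiomatizable.
\end{corollary}
\begin{proof}
To decide whether $\varphi\in L$, inspect the $L$-algebras of size at most $n$, where $n$ is given by Theorem~\ref{thm:main}.
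\end{proof}

\section{Products and commutators of finite height}\label{sec:ax}

\subsection{An axiomatization}

By Theorem \ref{thm:main}, to axiomatize a product of finite height it is enough to describe its finite frames. For $\{i,j\}=\{1,2\}$, put
\begin{align*}
\str_i&=\Di_j\bigl(p\wedge\Di_i(r\wedge\neg\Di_ip)\bigr)\to\Di_i(\neg q\wedge\Di_jr),\\
\cl_i&=\Di_j\bigl(q\wedge\Di_i(p\wedge\Box_jr)\bigr)\to\Di_i(r\wedge\Di_jp).
\end{align*}

\begin{definition}
Let $L_{h,l}$ be the extension of $[\Kf[h],\Kf[l]]$ with $\bh_{h+l-1}(\Di^*)$ and the formulas $\Max(\sym_i)$, $\Max(\str_i)$, $\Max(\cl_i)$ for $i=1,2$.
\end{definition}

\begin{proposition}\label{prop:sound}
$L_{h,l}\subseteq\Kf[h]\times\Kf[l]$.
\end{proposition}
\begin{proof}
Consider a model on $(X_1,Q_1)\times(X_2,Q_2)$. Let $q$ be true at $(u,v)$, and let the cluster of $(u,v)$ be maximal among those containing a point where $q$ is true. By Proposition \ref{prop:prod}, Lemma \ref{lem:max}(a), and symmetry, it suffices to check $\str_1$ and $\cl_1$ at $(u,v)$. In both cases, let the antecedent be witnessed by $(u,v)R_2(u,v')R_1(u',v')$. We show that $(u',v)$ witnesses the consequent.

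For $\str_1$, the relation $u'Q_1u$ fails. So $(u',v)$ is outside the cluster of $(u,v)$, and $\neg q\wedge\Di_2r$ is true there. For $\cl_1$, the point $(u,v')$ satisfies $q$, so it is in the cluster of $(u,v)$. Hence $v'Q_2v$, and $r\wedge\Di_2p$ is true at $(u',v)$.
\end{proof}

Let $G=(X,R_1,R_2)$ be a finite $L_{h,l}$-frame. Put ${\sim_i}=R_i\cap R_i^{-1}$ and ${<_i}=R_i\setminus R_i^{-1}$. Let $d_i(x)$ be the depth of $x$ in $(X,R_i)$.

\begin{lemma}\label{lem:cond}
For $\{i,j\}=\{1,2\}$, the following hold in $G$.
\begin{enumerate}
\item[(a)] $R_i$ is symmetric on each cluster.
\item[(b)] If $xR_jz<_iy$, then $x<_iy'R_jy$ for some $y'$.
\item[(c)] If $x\sim_jzR_iy$, then $xR_iy'\sim_jy$ for some $y'$.
\item[(d)] If $xR_jz$, then $d_i(z)\le d_i(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Evaluate $q$ as the cluster of $x$. By Lemma \ref{lem:max}(b), the formulas $\sym_i$, $\str_i$, $\cl_i$ are true at $x$ for all values of $p$ and $r$. For (a), take $p=\{x\}$ in $\sym_i$. For (b), take $p=\{z\}$ and $r=\{y\}$ in $\str_i$. For (c), take $p=\{y\}$ and $r=R_j(y)$ in $\cl_i$. Repeated use of (b) turns a $<_i$-chain from $z$ into an equally long $<_i$-chain from $x$, which gives (d).
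\end{proof}

A \emph{quasi-tree} is a finite transitive frame whose clusters form a rooted tree. The \emph{level} $\mathrm{lv}(u)$ of its point $u$ is the number of clusters strictly below the cluster of $u$.

\begin{lemma}\label{lem:line}
Let $F$ be a quasi-tree, $e:F\to(X,R_2)$ a homomorphism, and $e(v)R_1y$. Then there is a homomorphism $g:F\to(X,R_2)$ with $g(v)=y$ such that one of the following holds:
\begin{enumerate}
\item[(A)] $e(w)\sim_1g(w)$ for all $w$;
\item[(B)] $e(w)R_1g(w)$ and $d_1(g(w))<\max_{w'}d_1(e(w'))$ for all $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a representative in each cluster of $F$, with $v$ among them. Let $v_0,\dots,v_k=v$ be the representatives on the branch from the root cluster to $v$. Put $g(v_k)=y$. By commutativity, we can successively choose $g(v_{k-1}),\dots,g(v_0)$ with
\[
e(v_{m-1})\,R_1\,g(v_{m-1})\,R_2\,g(v_m).
\]
By Lemma \ref{lem:cond}(b), we can ensure that $e(v_m)<_1g(v_m)$ implies $e(v_{m-1})<_1g(v_{m-1})$. Let $Q$ be $\sim_1$ if $e(v_0)\sim_1g(v_0)$, and $R_1$ otherwise. Then $e(v_m)\,Q\,g(v_m)$ for all $m$. We extend $g$ to $F$, keeping the condition $e(w)\,Q\,g(w)$.

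First we treat the remaining representatives, going up the tree. Let $w$ represent a child of the cluster of $w_0$, where $g(w_0)$ is defined. We need $g(w)$ with $e(w)\,Q\,g(w)$ and $g(w_0)R_2g(w)$. If $Q=R_1$, it is given by the Church--Rosser property. If $Q={\sim_1}$, apply Lemma \ref{lem:cond}(c) to $g(w_0)\sim_1e(w_0)R_2e(w)$.

Now let $w_0$ be a reflexive representative, and $w$ a point of its cluster. Since $e(w)\sim_2e(w_0)R_1g(w_0)$, Lemma \ref{lem:cond}(c) gives $y'$ with $e(w)R_1y'\sim_2g(w_0)$. For $w=w_0$, this shows that $g(w_0)$ is $R_2$-reflexive. For $w\ne w_0$, put $g(w)=y'$. If $Q={\sim_1}$, then $y'$ and $e(w)$ lie in the same cluster of $G$, so $e(w)\sim_1y'$ by Lemma \ref{lem:cond}(a).

By transitivity, $g$ is a homomorphism. If $Q={\sim_1}$, we have (A). Otherwise, Lemma \ref{lem:cond}(d) gives $d_1(g(w))\le d_1(g(v_0))<d_1(e(v_0))$ for all $w$, and we have (B).
\end{proof}

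\begin{theorem}\label{thm:ax}
$\Kf[h]\times\Kf[l]=L_{h,l}$. Adding the axiom $p\to\Di_ip$ for one or both $i$ axiomatizes the product in which the corresponding factors are $\Sf[h]$ or $\Sf[l]$.
\end{theorem}
\begin{proof}
The logic $L_{h,l}$ contains $\PS[h+l-1]$, so it has the fmp by Theorem \ref{thm:main}. In view of Proposition \ref{prop:sound}, it remains to show that every finite rooted $L_{h,l}$-frame $G$ is a p-morphic image of a product of transitive frames of heights at most $h$ and $l$. We use the step-by-step method \cite[Section 5.1]{GKWZ03}, with an additional condition that controls the heights.

A \emph{network} is a homomorphism $f:F_1\times F_2\to G$, where $F_1,F_2$ are quasi-trees and for all $u,w$
\begin{equation}\label{eq:lv}
\mathrm{lv}(u)+d_1(f(u,w))\le h,\qquad \mathrm{lv}(w)+d_2(f(u,w))\le l.
\end{equation}
We start with two irreflexive singletons, and map their product to a root of $G$.

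Suppose that $f(u,v)R_1y$. Apply Lemma \ref{lem:line} to $e=f(u,\cdot)$. Add a new point $u'$ to $F_1$, and put $f(u',\cdot)=g$. In case (A), put $u'$ into the cluster of $u$, and make the relation universal on this cluster. In case (B), make $u'$ an irreflexive leaf immediately above the cluster of $u$. In both cases take the transitive closure.

The extended map is a homomorphism by transitivity of $R_1$; note that in case (A), all $e(w)$ and $g(w)$ are $R_1$-reflexive. The levels of old points do not change. For $u'$, the first inequality in \eqref{eq:lv} follows from (A) or (B), and the second from Lemma \ref{lem:cond}(d). So we obtain a network in which $(u,v)$ has an $R_1$-successor mapped to $y$. The case $f(u,v)R_2y$ is symmetric.

Repeat this $\omega$ times, so that every such requirement is eventually met. The union of the networks is a p-morphism from a product of transitive frames to $G$. It is onto, since its image contains a root. By \eqref{eq:lv}, the factors have heights at most $h$ and $l$.

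If $R_i$ is reflexive, the map remains a p-morphism when the $i$-th factor is replaced with its reflexive closure. Since Theorem \ref{thm:main} also applies to the extensions of $L_{h,l}$, the second statement follows.
\end{proof}

By Corollary \ref{cor:dec}, we obtain

\begin{corollary}
For all $h,l$ and every formula $\varphi$, the logic $(\Kf[h]\times\Kf[l])+\varphi$ is decidable.
\end{corollary}

\subsection{An example above a commutator}

The presymmetry axioms cannot be dropped from Theorem \ref{thm:main}, even if both relations have finite height.

\begin{proposition}
The logic $[\Sf[4],\Sv]+\bh_1(\Di^*)$ has a normal extension without the fmp.
\end{proposition}
\begin{proof}
Let $F$ consist of the triples in $\omega\times(\omega+1)\times\{0,3\}$ and the points $a_n=(n,n+1,1)$, $b_n=(n,n,2)$ for $n<\omega$. Put
\[
(n,y,k)R_1(n',y',k')\ \text{ iff }\ n=n'\text{ and }k\le k';\qquad (n,y,k)R_2(n',y',k')\ \text{ iff }\ y=y'.
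\]
Then $R_1$ is a preorder of height $4$, and $R_2$ is an equivalence. Both $R_1\circ R_2$ and $R_2\circ R_1$ are universal, which also gives the Church--Rosser property. So $F$ validates the logic in the statement. Let $\alpha$ be the conjunction of the formulas
\begin{gather*}
\Box^*\bigvee_{k\le3}p_k,\qquad
\Box^*\bigwedge_{j<k\le3}(p_k\to\neg\Di_1p_j),\qquad
\Box^*\bigwedge_{k<3}(p_k\to\Di_1p_{k+1}),\\
\Di^*\Box_2\neg(p_1\vee p_2),\qquad \Box^*(p_1\to\Di_2p_2),\qquad \Di^*p_1 .
\end{gather*}
It is true in $F$ when each $p_k$ is evaluated as the set of triples with last coordinate $k$.

Consider any valuation on $F$ satisfying $\alpha$. Every point satisfies exactly one $p_k$, and $k$ does not decrease along $R_1$. The $R_1$-clusters with last coordinate $0$ or $3$ meet every $R_2$-class, so they satisfy $p_0$ or $p_3$. Hence for each $n$, either all points $(n,y,k)$ satisfy $p_3$, or each $(n,y,k)$ satisfies $p_k$. By the last two conjuncts, the second alternative holds exactly for $n\ge n_0$, for some $n_0$.

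Put $\blacklozenge q=p_1\wedge\Di_1(p_2\wedge\Di_2(p_1\wedge q))$. Under our valuation, $\blacklozenge$ corresponds to the relation $\{(a_{n+1},a_n)\mid n\ge n_0\}$. On the set of points satisfying $p_1$, this is a partial function that is surjective but not total. So $F$ validates
\[
\alpha\to\Box^*(\blacklozenge q\to\neg\blacklozenge\neg q)\wedge\bigl(\Di^*(p_1\wedge q)\to\Di^*\blacklozenge q\bigr)\wedge\Di^*(p_1\wedge\neg\blacklozenge\top).
\]
Suppose that $\alpha$ is satisfied at the root of a finite frame for the logic of $F$. Letting $q$ range over singletons, we obtain a surjective partial function on a finite set that is not total. This is impossible, so the logic of $F$ lacks the fmp.
\end{proof}

\begin{remark}
The other restrictions in Corollary \ref{cor:prod} are also needed. Without finite height, $\Sf\times\Sf$ lacks the fmp \cite{GKWZ05}. With three factors, so does $\Sv\times\Sv\times\Sv$ \cite{Kur02}.
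\end{remark}

\end{document}
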